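\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ua}{{\underline a}}
\newcommand{\ub}{{\underline b}}
\newcommand{\uv}{{\underline v}}
\newcommand{\ux}{{\underline x}}
\newcommand{\uz}{{\underline z}}
\newcommand{\uR}{{\underline R}}
\newcommand{\uo}{{\underline 0}}
\newcommand{\al}{{\underline \alpha}}
\newcommand{\be}{{\underline \beta}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Decomposition of special polynomials]
{A short proof of the decomposition theorem\\ for special polynomials over $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

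\begin{abstract}
For the $\Z^d$-actions defined by polynomials $R_1,\dots,R_d$ over $\F_p$, non-mixing
configurations correspond to Laurent polynomials vanishing at $(R_1,\dots,R_d)$.
Cohen and Conze decompose such a polynomial into shifted Frobenius powers of basic
relations, after enlarging the family $(R_k)$.

We give a short elementary proof of their theorem in which the family is not enlarged.
For a polynomial with $r$ terms, the number of summands is at most $Kr^\theta$,
with $K$ and $\theta$ independent of $r$.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $\cR=(R_1,\dots,R_d)$ be a family of distinct monic prime polynomials in $\F_p[x]$,
with $R_1=x$. Multiplication by these polynomials gives an $\N^d$-action on the compact
group $\F_p^{\Z}$. The obstructions to its multiple mixing are described by {\it special
polynomials}, that is, Laurent polynomials $\Gamma$ such that $\Gamma(R_1,\dots,R_d)=0$.
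The obvious examples are
$$\ux^{\ua}\,\bigl(x_k-R_k(x_1)\bigr)^{p^t},\qquad \ua\in\Z^d,\ t\ge0 .$$
We show that a special polynomial with $r$ terms is a sum of at most $Kr^\theta$ of these,
whatever its degree (Theorem \ref{main}).

For Ledrappier's example \cite{Le}, the decomposition was found by Arenas-Carmona, Berend
and Bergelson \cite{ABB} (see \cite{BHM} for a recent use). For a general family it is the
main theorem of Cohen and Conze \cite[Theorem 2.4]{CC}, where the summands may involve a
larger family $\cE$. They differentiate the relation and create a variable for each prime
factor of the derivatives. Each step of their induction thus replaces $\cR$ by a family
$\zeta(\cR)\supset\cR$, and they end with $\cE=\zeta^{r_1}(\cR)$, $r_1\le r$. The constants
of a step depend on the current family. As far as we can see, that argument gives $K$ and
$\theta$ independent of $r$ only when the sequence $\zeta^n(\cR)$ is stationary.

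From \cite{CC} we keep the idea of splitting a relation into two relations, each missing a
large class of terms. We apply it to the images of the relation under Cartier operators,
whose coefficients have bounded degree. Nothing then has to be factored into new primes, so
the auxiliary variables, the maps between different rings and the iteration of $\zeta$ all
disappear. What remains is one lemma on polynomials in one variable (Section \ref{prelim})
and one inequality $\tau(r)\le C'\tau((1-\delta)r)+Cr$, which gives both the existence of
the decomposition and the power bound (Section \ref{decomp}). Section \ref{count} recovers
the counting estimate on which the limit theorems of \cite{CC} rest.

The tools are classical. The decrease of degrees under Cartier operators underlies
Christol's theorem \cite{CKMR}. It was applied to exponential equations by Derksen \cite{De}
and by Adamczewski and Bell \cite{AB}; see Derksen and Masser \cite{DM} for the structure of
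the solution sets. Multiplicities are bounded by a logarithmic derivative, as in the theorem
of Stothers and Mason \cite{St,Ma}. No result of the works cited is assumed.

\section{\bf Special polynomials and Cartier operators}\label{prelim}

\subsection{\bf Notations and definitions}

\

The prime $p$ and the family $\cR$ are fixed as above. Constants depend only on $p$ and
$\cR$, unless otherwise stated. We put $m=\sum_k\deg R_k$ and fix a power $q$ of $p$ with
$q>7m$. The integer $1$ counts as a power of $p$.

We work in $\cP_d=\F_p[x_1^{\pm},\dots,x_d^{\pm}]$, with $x_1$ identified with $x$, and write
$\ux^{\ua}=\prod_k x_k^{a_k}$, $\uR^{\ua}=\prod_k R_k^{a_k}$. The {\it length} $r(\Gamma)$ of
$\Gamma\in\cP_d$ is its number of monomials. As in \cite{CC}, $\Gamma$ is a {\it special
$\cR$-polynomial} if $\Gamma(\uR)=0$ in $\F_p(x)$, and the polynomials
$\ux^{\ua}(x_k-R_k(x))^{p^t}$ are called {\it generalized basic special} (gbs)
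$\cR$-polynomials.

Let $\|\Gamma\|$ be the least $n$ such that $\Gamma$ is an $\F_p$-linear combination of $n$
gbs $\cR$-polynomials, with $\|\Gamma\|=\infty$ if there is none. Clearly
\begin{equation}\label{norm}
\|\Gamma+\Delta\|\le\|\Gamma\|+\|\Delta\|,\qquad \|\Gamma^p\|\le\|\Gamma\|,\qquad
\|\Delta\,\Gamma\|\le r(\Delta)\,\|\Gamma\|.
\end{equation}
For $\be\in\N^d$ we have $\|\ux^{\be}-\uR^{\be}\|<\infty$, because $\ux^{\be}-\uR^{\be}$ lies
in the ideal generated by the $x_k-R_k$.

A {\it block} is a polynomial $U(x)\,\ux^{\ua}$ with $U\in\F_p[x]$, $\deg U\le 2m$,
$\ua\in\Z^d$. For real $r\ge0$, we set
$$\tau(r)=\sup\{\|\Gamma\|:\ \Gamma\text{ is special and is a sum of at most $r$ blocks}\}
\in[0,\infty].$$

{\it Cartier operators}

Let $N\ge q$ be a power of $p$. The elements $1,x,\dots,x^{N-1}$ are linearly independent
over $\F_p(x^N)$, the field of $N$-th powers in $\F_p(x)$. Sorting exponents modulo $N$, we
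write each $P\in\F_p[x]$ uniquely as
$$P=\sum_{0\le j<N}x^j\,(\Lambda_jP)^N,\qquad \Lambda_jP\in\F_p[x].$$
Let $\deg U\le2m$. Then $\Lambda_jU$ is the coefficient of $x^j$ in $U$. Moreover, since
$2m+(N-1)m<N(m+1)$,
\begin{equation}\label{deg}
\deg\Lambda_j(U\uR^{\al})\le m\qquad\text{for }\al\in\{0,\dots,N-1\}^d .
\end{equation}

\subsection{\bf Separation of two terms}

\begin{lem}\label{sep}
Let $Q$ be a power of $p$ and $N=qQ$. Let $U,V\in\F_p[x]$ have degree $\le 2m$ and be prime
to $R_1\cdots R_d$. Let $P=V\uR^{\al}$, where $\al\in\{0,\dots,N-1\}^d$ and
$\al\not\equiv\uo \bmod pQ$. Then there are $u_0,\dots,u_{N-1}\in\F_p[x]$ of degree $\le m$
such that
$$\sum_j u_j\,\Lambda_jU=1,\qquad \sum_j u_j\,\Lambda_jP=0 .$$
\end{lem}

\begin{proof}
Write $U=\sum_j c_jx^j$. We have $c_0\ne0$, as $U$ is prime to $R_1=x$. Put
$A=c_0^{-1}\Lambda_0P$ and $A_j=\Lambda_jP-c_jA$. These polynomials have degree $\le m$ by
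(\ref{deg}), and
$$P-UA^N=\sum_{1\le j<N}x^jA_j^N .$$

{\it a) The $A_j$ have no common root.} Suppose that $\xi\in\overline{\F}_p$ is one, and put
$\lambda=A(\xi)^N$. Since $A^N-\lambda=(A-A(\xi))^N$, the polynomial $P-\lambda U$ is
divisible by $(x-\xi)^N$. All roots of $P$ have multiplicity $<N$, so $\lambda\neq0$.

Write $P/U=w^\kappa$, where $\kappa$ is a power of $p$ and $w\in\F_p(x)$ is not a $p$-th
power, so that $w'\ne0$. The exponent of $R_k$ in $P/U$ is $\alpha_k$. Hence $\kappa$ divides
every $\alpha_k$, which forces $\kappa\le Q$. Now $(w-\lambda^{1/\kappa})^\kappa=P/U-\lambda$
vanishes at $\xi$ to order $\ge N-2m$, so $w-\lambda^{1/\kappa}$ vanishes there to order
$\ge q-2m>5m$. It follows that $w'/w$ vanishes at $\xi$ to order $\ge5m$.

But $w'/w$ is an $\F_p$-linear combination of the fractions $\rho'/\rho$, where $\rho$ runs
over the prime factors of $W=UVR_1\cdots R_d$. So $Ww'/w$ is a non zero polynomial of degree
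$<\deg W\le5m$, a contradiction.

{\it b)} By a) and B\'ezout's identity, $-A=\sum_{j\ge1}u_jA_j$ for some $u_j\in\F_p[x]$.
Choose $l\ge 1$ with $A_l\ne0$. Reducing the other $u_j$ modulo $A_l$ and adjusting $u_l$, we
may assume $\deg u_j<\deg A_l\le m$ for $j\ne l$. Then $\deg(u_lA_l)\le m+\deg A_l$, so
$\deg u_l\le m$ too. Define $u_0$ by $\sum_{j\ge0}c_ju_j=1$. Its degree is $\le m$, and
$\sum_ju_j\Lambda_jP=A+\sum_{j\ge1}u_jA_j=0$.
\end{proof}

\section{\bf Decomposition of special $\cR$-polynomials}\label{decomp}

\subsection{\bf Reduction of the number of blocks}

\

We use the constants
$$M=q(2m+1),\qquad \varepsilon=\frac1{2+2M(m+1)},\qquad
\delta=\varepsilon\,p^{-2m-1}q^{-d}.$$

\begin{lem}\label{step}
There is a constant $C>0$ such that, for every integer $r\ge1$,
$$\tau(r)\le(2M+1)\,\tau\bigl((1-\delta)r\bigr)+Cr .$$
\end{lem}

\begin{proof}
Let $\Gamma=\sum_{i=1}^rU_i\,\ux^{\ua_i}$ be a special sum of blocks. If two blocks have the
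same exponent $\ua_i$, we merge them. If $R_k$ divides $U_i$, we replace the $i$-th block by
$(U_i/R_k)\,x_k\ux^{\ua_i}$; the difference has norm $\le2m$. Zero blocks are discarded.
Each operation decreases $\sum_i(1+\deg U_i)$, so there are at most $(2m+1)r$ of them.
As $\tau$ is non decreasing, we may therefore assume that the $\ua_i$ are distinct, that the
$U_i$ are prime to $R_1\cdots R_d$, and that $\Gamma\ne 0$. Then $r\ge2$, since a non zero
block is not special.

\smallskip
{\it a) Choice of a scale.} Let $Q$ be the largest power of $p$ such that some class of
$\Z^d$ modulo $Q$ contains at least $(1-\varepsilon)r$ of the $\ua_i$. It exists because the
$\ua_i$ are distinct and $(1-\varepsilon)r>1$. Put $N=qQ$. In this class, the pair
$(U_i,\ \ua_i \bmod N)$ takes at most $p^{2m+1}q^d$ values. After multiplying $\Gamma$ by a
monomial, we may assume that a most frequent value has the form $(U,\uo)$. Then
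\begin{itemize}
\item[(i)] $\ua_i\not\equiv\uo \bmod Q$ for at most $\varepsilon r$ indices $i$;
\item[(ii)] $\ua_i\not\equiv\uo \bmod pQ$ for more than $\varepsilon r$ indices $i$;
\item[(iii)] $U_i=U$ and $\ua_i\equiv\uo \bmod N$ for at least $\delta r$ indices $i$.
\end{itemize}
Write $\ua_i=\al_i+N\ub_i$ with $\al_i\in\{0,\dots,N-1\}^d$, and put
$$P_i=U_i\,\uR^{\al_i},\qquad \Gamma_j=\sum_{i=1}^r(\Lambda_jP_i)\,\ux^{\ub_i}
\quad(0\le j<N).$$
We have $\sum_jx^j\,\Gamma_j(\uR)^N=\Gamma(\uR)=0$, so every $\Gamma_j$ is special.

\smallskip
{\it b) Each $\Gamma_j$ is a sum of two special polynomials with fewer blocks.}
Write $U=\sum_jc_jx^j$. Let $\cU$ be the finite affine space over $\F_p$ of tuples
$u=(u_j)_{0\le j<N}$ of polynomials of degree $\le m$ with $\sum_jc_ju_j=1$. For $u\in\cU$,
$$\Phi_u=\sum_ju_j\Gamma_j=\sum_{i=1}^r\Bigl(\sum_ju_j\,\Lambda_jP_i\Bigr)\ux^{\ub_i}$$
is special, and it is a sum of $r$ blocks by (\ref{deg}). Its $i$-th block is an affine
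function of $u$ with values in a space of $p^{2m+1}$ elements. For $i$ as in (ii), this
function has a zero by Lemma \ref{sep}, so it vanishes on a proportion $\ge p^{-2m-1}$ of
$\cU$. Averaging over $\cU$, we find $u$ such that at least
$\varepsilon p^{-2m-1}r\ge\delta r$ blocks of $\Phi_u$ vanish.

For $i$ as in (iii) we have $P_i=U$, so the $i$-th block of $\Gamma_j-c_j\Phi_u$ is
$(c_j-c_j)\,\ux^{\ub_i}=0$. Thus $\Phi_u$ and $\Gamma_j-c_j\Phi_u$ are both special sums of at
most $(1-\delta)r$ blocks, and
\begin{equation}\label{split}
\|\Gamma_j\|\le2\,\tau\bigl((1-\delta)r\bigr).
\end{equation}

{\it c) At most $M$ of the $\Gamma_j$ are needed.} Let $T$ be the set of $j\in\{0,\dots,N-1\}$
whose remainder modulo $Q$ is $\le2m$. Then $|T|\le M$, and
\begin{equation}\label{ident}
\Gamma=\sum_{j\in T}x^j\,\Gamma_j^N+\sum_{i=1}^rE_i,\qquad
E_i:=U_i\,\ux^{\ua_i}-\ux^{N\ub_i}\sum_{j\in T}x^j(\Lambda_jP_i)^N .
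\end{equation}
Suppose $\ua_i\equiv\uo \bmod Q$, that is, $\al_i=Q\be$ with $\be\in\{0,\dots,q-1\}^d$. Then
$P_i$ is the product of $U_i$ and a polynomial in $x^Q$, so $\Lambda_jP_i=0$ for $j\notin T$.
Hence
$$E_i=U_i\,\ux^{N\ub_i}\,\bigl(\ux^{\be}-\uR^{\be}\bigr)^Q .$$
This polynomial is special, and its norm is bounded by a constant, by (\ref{norm}).

The sum of the remaining $E_i$ is then special by (\ref{ident}). By (i) there are at most
$\varepsilon r$ of them. Each consists of one block and at most $M(m+1)$ monomials, by
(\ref{deg}). So their sum has at most $r/2\le(1-\delta)r$ blocks, and its norm is
$\le\tau((1-\delta)r)$. The lemma now follows from (\ref{ident}), (\ref{norm}) and
(\ref{split}).
\end{proof}

\subsection{\bf The decomposition theorem}

\begin{thm}\label{main}
There are constants $K>0$ and $\theta\ge2$, depending only on $p$ and $\cR$, such that for
every $r$, each special $\cR$-polynomial of length $\le r$ is a sum of at most $Kr^\theta$
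gbs $\cR$-polynomials.
\end{thm}

\begin{proof}
Take $\theta\ge2$ with $(2M+1)(1-\delta)^\theta\le\frac12$. We have $\tau(0)=0$. If
$\tau(n)\le2Cn^\theta$ for all integers $0\le n<r$, then Lemma \ref{step} gives
$\tau(r)\le Cr^\theta+Cr\le2Cr^\theta$. So this bound holds for every integer $r\ge 0$.
A monomial is a block, and a scalar multiple of a gbs polynomial is a sum of at most $p-1$
copies of it. Hence $K=2C(p-1)$ is suitable.
\end{proof}

{\it Remark}: This is Theorem 2.4 of \cite{CC}, including its last assertion, with
$t(r,\cR)\le Kr^\theta$ and $\cE=\cR=\zeta^0(\cR)$. Any larger family $\zeta^{r_1}(\cR)$ is
then suitable as well.

For a family of non zero polynomials which are not distinct primes, the statement is
understood as in \cite{CC}. One passes to the family formed by $x$ and all their monic prime
factors $\rho$, and replaces the variable attached to $c\prod_\rho\rho^{n_\rho}$ by the
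monomial $c\prod_\rho x_\rho^{n_\rho}$. A special polynomial stays special and its length does
not increase, so Theorem \ref{main} covers this case.

\section{\bf Counting special $\cR$-polynomials}\label{count}

For completeness we deduce Theorem 2.6 of \cite{CC}. The deduction follows that paper, which
takes the graph argument from \cite{ABB}. Here the implied constants may also depend on $r$.

\begin{thm}\label{number}
For every $r$ there is $\gamma(r)$ such that the number of special $\cR$-polynomials of
length $r$ supported in a finite set $D\subset\Z^d$ is
$$O\bigl(|D|^{r/3}\,(\log(2+\diam D))^{\gamma(r)}\bigr).$$
\end{thm}

\begin{proof}
Put $L=\log(2+\diam D)$ and $t=\lceil Kr^\theta\rceil$. Call a non zero special polynomial
{\it minimal} if no non empty proper subsum of its monomials is special. By unique
factorization, its length is at least $3$. A special polynomial of length $r$ is thus a sum
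of at most $r/3$ minimal ones with disjoint supports. So it is enough to show that $D$
supports $O(|D|\,L^{rt})$ minimal polynomials $\Gamma$ of length $\le r$.

Write $\Gamma$ as a sum of at most $t$ gbs polynomials, and join two of them when their
supports meet. The sum over a connected component is a special subsum of $\Gamma$. By
minimality, $\Gamma$ is the sum over one component. Two points of the support of a gbs
polynomial differ by $p^k\uv$, with $k\ge0$ and $\uv$ in a fixed finite subset of $\Z^d$.
Hence two distinct points of the support of $\Gamma$ differ by a vector
$$\uz=p^{k_1}\uv_1+\dots+p^{k_n}\uv_n,\qquad n\le t,\quad k_1\le\dots\le k_n .$$
Take $n$ minimal. Each tail $\sum_{l\ge s}p^{k_l}\uv_l$ is then non zero and divisible by
$p^{k_s}$, so that $p^{k_s}\le|\uz|+\sum_{l<s}p^{k_l}|\uv_l|$. By induction on $s$, we get
$p^{k_s}=O(\diam D)$. There are therefore $O(L^t)$ possible vectors $\uz$. Finally, $\Gamma$
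is determined by one point of $D$, fewer than $r$ such vectors, and at most $r$ coefficients
in $\F_p$.
\end{proof}

The central limit theorems of \cite[Section 3]{CC}, for F\o{}lner sequences and along random
walks, use the decomposition only through this estimate. We refer to that paper for them.

\end{document}
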